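\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,mathrsfs}
\usepackage[centering,text={14.5cm,23cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\cM{\mathcal{M}}
\newcommand\ocM{\overline{\mathcal{M}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\scrM{\mathscr{M}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fC{\mathfrak{C}}
\newcommand\fM{\mathfrak{M}}
\newcommand\sfC{\mathsf{C}}
\newcommand\bA{\mathbf{A}}
\newcommand\bE{\mathbf{E}}
\newcommand\bg{\mathbf{g}}
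\newcommand\bu{\mathbf{u}}
\newcommand\bsigma{\boldsymbol{\sigma}}
\newcommand\ttau{{\widetilde\tau}}
\newcommand\ofb{\bar f^{\flat}}
\newcommand\ray{{\mathrm{ray}}}
\newcommand\virt{{\mathrm{virt}}}
\newcommand\gp{{\mathrm{gp}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Rays and the decomposition formula]{Rays and the decomposition of
degenerate Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Abramovich, Chen, Gross and Siebert that
decomposes the virtual class of stable logarithmic maps to a degenerate fibre
according to rigid tropical maps. Every logarithmic stack over the standard log
point has a finite cover parameterizing the extremal rays of its log structure.
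A computation in one toric chart shows that the virtual class is pushed forward
from this cover, with multiplicities. The moduli spaces marked by rigid tropical
types are torsors over the pieces of the cover, and the formula follows.
\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}

\subsection{Statement of results}
To compute Gromov--Witten invariants by degeneration, one has to break the
virtual class of the singular fibre into pieces. In logarithmic Gromov--Witten
theory this is done by the decomposition formula of Abramovich, Chen, Gross and
Siebert \cite{ACGS}. The purpose of this paper is to simplify its proof.

Let $b_0$ be the standard log point and $X_0\to b_0$ a logarithmically smooth
projective morphism. Fix discrete data $\beta$, consisting of a genus $g$, a
curve class $A$ and contact orders at $k$ marked points. The basic stable
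logarithmic maps to $X_0/b_0$ of class $\beta$ form a proper Deligne--Mumford
stack $\scrM(X_0,\beta)$ with a virtual fundamental class
\cite{GS,Chen,AC,ACMW}.

\begin{theorem}[{The decomposition formula, \cite[Thms.~1.2 and 3.11]{ACGS}}]
\label{Thm: Main}
If $X_0$ is simple, then in the rational Chow group of $\scrM(X_0,\beta)$,
\[
[\scrM(X_0,\beta)]^\virt=\sum_{\ttau=(\tau,\bA)}
\frac{m_\tau}{|\Aut(\tau)|}\,{j_\ttau}_*[\scrM(X_0,\ttau)]^\virt .
\]
\end{theorem}

Here $\tau$ is the type of a rigid tropical map, $m_\tau$ is its multiplicity,
and $\bA$ distributes $A$ among its vertices. The stack $\scrM(X_0,\ttau)$
parameterizes maps marked by $\ttau$, and $j_\ttau$ is the forgetful morphism.
These objects and their virtual classes are the ones of \cite{ACGS}, and they
are recalled in \S\ref{sec:prelim}.

\begin{remark}
The sum is over one representative $\tau$ of each isomorphism class and over all
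$\bA$, as in the proof of \cite[Thm.~3.11]{ACGS}. To sum over isomorphism
classes of pairs $(\tau,\bA)$ instead, replace $\Aut(\tau)$ by the stabilizer
of $\bA$.
\end{remark}

The proof rests on one definition. A \emph{ray} on a log scheme over $b_0$ is a
homomorphism $r\colon\ocM\to\NN$ that generates an extremal ray of the dual cone
at each point, is positive on the generator of $\ocM_{b_0}$, and is such that
all monomials with $r>0$ vanish. For any log stack $S$ over $b_0$, rays on
$S$-schemes are parameterized by a finite unramified morphism
$\nu\colon S^\ray\to S$. The value of $r$ on the generator of $\ocM_{b_0}$ is a
locally constant function $m$ on $S^\ray$. Theorem~\ref{Thm: Main} combines two
independent facts, each proved by a local computation.

\begin{itemize}
\item[(A)] (Theorem~\ref{Thm: rays}.) If $M$ is strict over a stack that is log
smooth over $b_0$, with a perfect relative obstruction theory, then
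\[
[M]^\virt=\nu_*\big(m\cdot[M^\ray]^\virt\big).
\]
This involves no curves and no tropical maps.
\item[(B)] (Proposition~\ref{Prop: markings}.) A marking of a basic logarithmic
map by a rigid type $\tau$ is a ray on the base together with an isomorphism of
its type with $\tau$. This involves no intersection theory and no deformation
theory.
\end{itemize}

For comparison, the proof in \cite[\S3]{ACGS} takes place on the stack of maps
to the Artin fan of $X_0$. It tropicalizes that Artin stack to describe its
irreducible components, shows that the marked stacks are finite over it, matches
their images with the components using idealized log structures, and computes
generic degrees. The resulting identity is then transferred by the push-forward
theorem of Costello and Manolache \cite{Co,Ma}, see also \cite{HW}. These steps
are not needed here. The marked moduli space has degree $|\Aut(\tau)|$ over
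$M^\ray$ \emph{everywhere} on its image. We therefore never have to deform a map
to a generic one, and can work directly on $\scrM(X_0,\beta)$. Artin fans occur
in the definition of the right-hand side of Theorem~\ref{Thm: Main}, and we use
them only in the last paragraph of the proof, to recognize that definition.

Beyond the foundations needed to state the theorem, we use four standard facts:
Kato's chart criterion for log smoothness, the local form of a log curve, the
divisor of a monomial on a toric variety, and \cite[Lem.~1.7.2]{Fu1}. Each is
stated where it is needed.

Several ideas come from earlier work. The principle that $m_\tau$ is the order
of vanishing of a monomial along a toric divisor is taken from \cite{ACGS}, as
is the correspondence between extremal rays and rigid types at a single point.
To the best of our recollection, the 2017 preprint version of that paper first
decomposed the virtual class by the multiplicity $m$ alone, using Olsson's stack
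of log structures. Statement (A) is in the same spirit, and we claim no priority
for it. The additivity of normal cones used to prove (A) comes from the proof of
\cite[Lem.~4.2]{Fu1}, and a computation of this kind also underlies
\cite{Co,Ma}. Our weights (Definition~\ref{Def: ray}) are a version of the
families of contact orders in \cite{ACGM}, \cite[\S5.2]{ACMW} and
\cite{punctured}, here placed on the moduli space as well as on the target. The
closest result to (B) is in \cite[Ch.~3]{punctured}, where marked stacks of maps
to the Artin fan are described through idealized log smoothness. What we add is
the direct proof of (B) over an arbitrary base and the resulting route to
Theorem~\ref{Thm: Main}.

For two components meeting along a smooth divisor, the formula goes back to
Jun Li \cite{Li}, and a logarithmic treatment is in \cite{KLR}. Parker \cite{Pa}
has an analogue for exploded manifolds. Versions for maps to expansions, which
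concern different moduli spaces, are given in \cite{Ra1,MR} and surveyed in
\cite{Ra2}.

Section~\ref{sec:prelim} recalls the definitions entering
Theorem~\ref{Thm: Main} and records one combinatorial lemma. The proof is in
\S\ref{sec:proof}, and \S\ref{sec:example} illustrates it in the classical case.

\subsection{Conventions}
We work over an algebraically closed field $\kk$ of characteristic zero, with
fine and saturated log structures $\alpha\colon\cM\to\cO$. Points are geometric
points, and stalks and neighbourhoods are \'etale. A scheme mapping to a log
stack is given the pulled-back log structure. A section of $\ocM$
\emph{vanishes} if $\alpha$ sends its local lifts to zero.

For $S$ over $b_0$, we write $\rho\in\Gamma(S,\ocM_S)$ for the image of the
generator of $\ocM_{b_0}=\NN$. Charts $P\to\cM_S$ have $P$ sharp, fine and
saturated, and come with a lift of $\rho$ to $P$. Near any point $s$ there is
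such a chart with $P=\ocM_{S,s}$. We put $P^\vee=\Hom(P,\NN)$. A \emph{ray of
$P^\vee$} is an element $\gamma$ such that $\NN\gamma$ is a face of $P^\vee$ and
$\gamma(\rho)>0$.

%=====================================================================
\section{Preliminaries}
\label{sec:prelim}

\subsection{Tropical types}
The cones $\sigma_y=\Hom(\ocM_{X_0,y},\RR_{\ge0})$, for $y\in X_0$, glue along
the duals of the generization maps to a cone complex $\Sigma$. That $X_0$ is
\emph{simple} means that its log structure is Zariski and each cone injects into
$|\Sigma|$. We assume this, and regard cones as subsets of $|\Sigma|$. The
points with $\sigma_y=\sigma$ form a stratum. Its closure, with the reduced
structure, is the \emph{closed stratum of $\sigma$}.

A \emph{type} $\tau=(G,\bg,\bsigma,\bu)$ consists of a connected graph $G$ with
numbered legs, a genus $\bg(v)$ for each vertex, a cone $\bsigma(x)\in\Sigma$
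for each vertex, edge or leg $x$, and contact orders $\bu$. The cone of a vertex
is a face of the cones of the adjacent edges and legs. The contact orders are
integral points $u_L\in\bsigma(L)$ for the legs, and vectors $u_E$ in the
lattice of $\bsigma(E)$ for the oriented edges, changing sign with the
orientation. All of them annihilate $\rho$. Automorphisms of graphs act on
half-edges.

A \emph{contraction} $\phi\colon\tau'\to\tau$ is an edge contraction of
genus-decorated graphs such that $\bsigma(\phi(x))$ is a face of $\bsigma'(x)$
for all $x$, and the legs and surviving edges keep their contact orders.

The dual \emph{basic monoid} of $\tau$ is
\[
Q_\tau^\vee=\big\{r=((V_v)_v,(e_E)_E)\ \big|\
V_{v'}-V_v=e_Eu_E\text{ for each edge $E$ from $v$ to $v'$}\big\},
\]
where $V_v$ is an integral point of $\bsigma(v)$ and $e_E\in\NN$. The number
$r(\rho):=V_v(\rho)$ is independent of $v$. For a vertex $v$, an edge $E$ from
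$v$ to $v'$, and a leg $L$ at $v$, put
\begin{equation}
\label{Eqn: h}
h_r(v)=V_v,\qquad h_r(E)=V_v+V_{v'},\qquad h_r(L)=V_v+u_L .
\end{equation}
The smallest cone containing $h_r(x)$ is the smallest cone containing the image
of $x$ under the tropical map given by $r$. So we say that $r$ \emph{has type
$\tau$} if all $e_E>0$ and each $h_r(x)$ lies in the relative interior of
$\bsigma(x)$.

Any $r\in Q_\tau^\vee$ has a type of its own, with a contraction
$\phi_r\colon\tau\to\tau(r)$. To form $\tau(r)$, contract the edges with $e_E=0$
and replace each $\bsigma(x)$ by its smallest face containing $h_r(x)$.

\begin{definition}
A type $\tau$ is \emph{rigid} if $Q_\tau^\vee\simeq\NN$ and its generator $r$
has type $\tau$. Its \emph{multiplicity} is $m_\tau=r(\rho)$. Types with
$m_\tau=0$ contribute nothing to Theorem~\ref{Thm: Main}, so we also require
$m_\tau>0$.
\end{definition}

\begin{lemma}
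\label{Lem: tropical}
Let $\tau'$ be a type.
\begin{enumerate}
\item If $r$ is a ray of $Q_{\tau'}^\vee$, then $\tau'(r)$ is rigid, with
generator $r$.
\item Every contraction $\phi$ from $\tau'$ to a rigid type $\tau$ equals
$\theta\circ\phi_r$ for a unique ray $r$ of $Q_{\tau'}^\vee$ and a unique
isomorphism $\theta\colon\tau'(r)\to\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monoid $Q_{\tau'}^\vee$ consists of the integral points in a linear section
of $\prod_v\bsigma'(v)\times\prod_E\RR_{\ge0}$. A contraction
$\phi\colon\tau'\to\tau$ identifies $Q_\tau^\vee$ with the face of
$Q_{\tau'}^\vee$ on which $V_v\in\bsigma(\phi(v))$ for all $v$ and $e_E=0$ for
all contracted $E$. For $\phi=\phi_r$ these conditions define the smallest face
of the product containing $r$, hence the smallest face of $Q_{\tau'}^\vee$
containing $r$. This proves (1).

In (2), part (1) forces $r$ to be the generator of the face $Q_\tau^\vee$. This
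generator has type $\tau$. Hence $\phi$ contracts exactly the edges with
$e_E=0$, and replaces each cone by its smallest face containing $h_r(x)$. Thus
$\phi$ and $\phi_r$ differ by a unique isomorphism.
\end{proof}

\subsection{Logarithmic maps marked by tropical types}
\label{ss:maps}
Let $C\to S$ be a log curve, $c\in C$ a point over $s\in S$, and
$Q=\ocM_{S,s}$. By \cite{Kf}, see also \cite[\S1.1]{GS}, there are three local
forms.
\begin{itemize}
\item At a smooth unmarked point, $\ocM_{C,c}=Q$.
\item At a marked point, $\ocM_{C,c}=Q\oplus\NN a$, and in a chart $\alpha(a)$
is an equation of the marked section.
\item At a node, $\ocM_{C,c}$ is generated over $Q$ by $a,b$ with one relation
$a+b=\ell$, where $\ell=\ell_c\in Q$. In a chart, $C$ is \'etale locally the
curve $\xi\zeta=\alpha(\ell)$ in $\mathbb A^2_S$, with $\xi=\alpha(a)$ and
$\zeta=\alpha(b)$.
\end{itemize}
A branch $\eta$ of $C_s$ through $c$ gives a generization map
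$\chi_\eta\colon\ocM_{C,c}\to Q$, which is the identity on $Q$. At a marked
point it kills $a$. For the branch $\zeta=0$ of a node, it sends $a$ to $0$ and
$b$ to $\ell$.

A log map $f\colon C\to X_0$ over $b_0$ has a type $\tau_s$ at each point $s$.
Its graph is the dual graph of $C_s$, and $\bsigma(x)=\sigma_{f(x)}$. The
contact orders are defined by $u_L=\pr_2\circ\ofb$ at marked points and by
$(\chi_{\eta'}-\chi_\eta)\circ\ofb=u_E\cdot\ell$ at nodes. The map is
\emph{basic} if for every $s$ the homomorphism
\[
\ocM_{S,s}^\vee\longrightarrow Q_{\tau_s}^\vee,\qquad
r\longmapsto\big((r\circ\ofb_\eta)_\eta,\ (r(\ell_c))_c\big),
\]
is an isomorphism, where $\eta$ runs over generic points and $c$ over nodes. We
then identify these two monoids.

\begin{definition}[{\cite[Def.~2.31]{ACGS}}]
\label{Def: marking}
A \emph{marking} of a basic log map $(C/S,f)$ by a rigid type $\tau$ is the
datum (1), subject to conditions (2)--(4).
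\begin{enumerate}
\item A presentation of the curve $C$ as glued along sections, according to $G$,
from families of prestable curves $Z_v\to S$ of genus $\bg(v)$. We write $Z_E$
and $Z_L$ for the nodal and marked sections.
\item For each vertex, edge or leg $x$, the restriction $f|_{Z_x}$ factors
through the closed stratum of $\bsigma(x)$.
\item At each point $s$, the contraction of graphs given by (1) is a contraction
of types $\tau_s\to\tau$.
\item Let $r_s\in\ocM_{S,s}^\vee$ be the generator of the face $Q_\tau^\vee$
given by (3). Then every $p\in\ocM_{S,s}$ with $r_s(p)>0$ vanishes in
$\cO_{S,s}$.
\end{enumerate}
Markings by $\tau$ on $S$-schemes form an \'etale sheaf $\Mark_\tau(S)$.
\end{definition}

\begin{remark}
\label{Rem: unramified}
The datum (1) amounts to sections of the singular locus of $C/S$, an ordering of
the branches along them, and a labelling of the connected components of the
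resulting partial normalization. These are sections of unramified $S$-schemes.
Hence two markings that give the same contraction at $s$ agree near $s$.
\end{remark}

Put $\scrM=\scrM(X_0,\beta)$ and $\scrM_\tau=\Mark_\tau(\scrM)$, with forgetful
morphism $j_\tau\colon\scrM_\tau\to\scrM$. The curve classes $\bA(v)=f_*[Z_v]$
are locally constant, and $\scrM(X_0,\ttau)$ is defined by fixing them. Thus
\begin{equation}
\label{Eqn: curve classes}
\scrM_\tau=\coprod_{\bA}\scrM\big(X_0,(\tau,\bA)\big).
\end{equation}

\subsection{Virtual fundamental classes}
\label{ss:vfc}
We recall the construction of \cite[\S7]{BF} and \cite[\S5]{Kr}. Let $M\to\fB$
be a morphism from a Deligne--Mumford stack of finite type to a pure-dimensional
algebraic stack locally of finite type. A \emph{local embedding} is a scheme $U$
\'etale over $M$, with a closed embedding over $\fB$ into a scheme $W$ smooth
over $\fB$. Such $U$ cover $M$. The intrinsic normal cone is given by
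\begin{equation}
\label{Eqn: cone}
\fC_{M/\fB}|_U=\big[C_{U/W}\big/\,T_{W/\fB}|_U\big].
\end{equation}
Our perfect obstruction theories $\bE\to\mathbf L_{M/\fB}$ are always given by a
complex of vector bundles $[E^{-1}\to E^0]$, with dual $[E_0\to E_1]$. Such an
$\bE$ embeds $\fC_{M/\fB}$ in $[E_1/E_0]$. If $\sfC\subset E_1$ is the preimage
of $\fC_{M/\fB}$, then $[M]^\virt=0^![\sfC]$.

For a base change $M'=M\times_\fB\fB'$, the cone $\fC_{M'/\fB'}$ is a closed
substack of the pull-back of $\fC_{M/\fB}$. So the pull-back of $\bE$ defines
$[M']^\virt$ when $\fB'$ is pure-dimensional. By \eqref{Eqn: cone}, the cone is
compatible with \'etale localization on both $M$ and $\fB$.

The class $[\scrM]^\virt$ is defined in \cite[\S5]{GS} by taking for $\fB$ the
stack $\fM$ of $k$-marked log curves of genus $g$ over arbitrary log schemes
over $b_0$. This stack is pure-dimensional and log smooth over $b_0$, and
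$\scrM\to\fM$ is strict. The obstruction theory is
$\bE=(R\pi_*f^*\Theta_{X_0/b_0})^\vee$, where $\pi$ is the universal curve and
$\Theta$ the log tangent bundle. It has a global resolution because $X_0$ is
projective, as in \cite{Be}.

The classes on the right of Theorem~\ref{Thm: Main} are defined using the
relative Artin fan $\cX_0$. This is the stack glued according to $\Sigma$ from
the quotients of $\Spec\kk[P]/(z^\rho)$ by $\Spec\kk[P^\gp/\ZZ\rho]$, for
$P=\ocM_{X_0,y}$. It is log \'etale over $b_0$. The morphism $X_0\to\cX_0$ is
strict, smooth and surjective, and identifies cones and strata. So the
definitions of \S\ref{ss:maps} also make sense for maps to $\cX_0$.

Basic log maps to $\cX_0$ form an algebraic stack $\fM(\cX_0)$ \cite{AW,Wi}. It
is strict and \'etale over $\fM$, since a map to a log \'etale target extends
uniquely over an infinitesimal deformation of the log curve. Hence $\bE$ is also
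an obstruction theory for $\scrM\to\fM(\cX_0)$. With
$\fM(\cX_0,\tau)=\Mark_\tau(\fM(\cX_0))$ we have
\[
\scrM_\tau=\scrM\times_{\fM(\cX_0)}\fM(\cX_0,\tau).
\]
Following \cite[\S3.3]{ACGS}, the class $[\scrM_\tau]^\virt$ is defined by this
base change, and the classes $[\scrM(X_0,\ttau)]^\virt$ are its restrictions to
the pieces in \eqref{Eqn: curve classes}. We do not assume that
$\fM(\cX_0,\tau)$ is algebraic and pure-dimensional, or that $j_\tau$ is finite.
These facts come out of the proof.

%=====================================================================
\section{From rays to virtual decomposition}
\label{sec:proof}

\subsection{The space of rays}

\begin{definition}
\label{Def: ray}
A \emph{weight} on a log scheme $T$ over $b_0$ is a homomorphism $w$ from
$\ocM_T$ to the constant sheaf $\NN$ such that every local section $p$ with
$w(p)>0$ vanishes. It is a \emph{ray} if each stalk $w_t$ is a ray of
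$\ocM_{T,t}^\vee$.

For a log stack $S$ over $b_0$, let $\nu\colon S^\ray\to S$ be the stack of
morphisms $T\to S$ from a scheme, together with a ray $r$ on $T$. Let $m$ be the
locally constant function $r(\rho)$ on $S^\ray$.
\end{definition}

By definition, $S^\ray$ commutes with strict base change.

\begin{lemma}
\label{Lem: chart}
Let $S$ be a log scheme with a chart $P\to\cM_S$. For $\gamma\in P^\vee$, let
$S_\gamma\subset S$ be the closed subscheme defined by the $\alpha(p)$ with
$\gamma(p)>0$. Then weights on $S$-schemes are represented by
$\coprod_{\gamma\in P^\vee}S_\gamma$, and
\[
S^\ray=\coprod_{\gamma\text{ a ray of }P^\vee}S_\gamma .
\]
In particular, $\nu$ is representable, finite and unramified for every algebraic
log stack over $b_0$.
\end{lemma}

\begin{proof}
Restricting a weight $w$ on $T$ to $P$ gives a locally constant function
$T\to P^\vee$. This function determines $w$, since $P$ surjects onto each stalk
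of $\ocM_T$. Where it equals $\gamma$, the vanishing condition says that
$T\to S$ factors through $S_\gamma$. Conversely, if $\alpha(p)$ is invertible at
a point of $S_\gamma$, then $\gamma(p)=0$. So $\gamma$ descends to a weight on
$S_\gamma$. Finally, $\ocM_{T,t}^\vee$ is a face of $P^\vee$, so $w_t$ is a ray
if and only if $\gamma$ is one.
\end{proof}

\subsection{Decomposition over a log smooth base}
Let $W$ be a log scheme that is log smooth over $b_0$, and let $y\in W$ be a
closed point. After replacing $W$ by a neighbourhood of $y$, there is a chart
with $P=\ocM_{W,y}$ such that
\begin{equation}
\label{Eqn: Kato}
W\longrightarrow\Spec\kk[P]/(z^\rho)\quad\text{is smooth.}
\end{equation}
Indeed, Kato's criterion \cite[Thm.~3.5]{Kk} gives this with some fine monoid
$P'$ in place of $P$. After inverting the elements that are units at $y$, we
have $P'\simeq P\oplus(P')^\times$, and $\Spec\kk[(P')^\times]$ is smooth.

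The monomial $z^\rho$ vanishes to order $\gamma(\rho)$ along the toric divisor
of $\Spec\kk[P]$ with primitive normal vector $\gamma$ \cite[\S3.3]{Fu2}.
Pulling back along \eqref{Eqn: Kato}, we see that for each ray $\gamma$ the
scheme $W_\gamma$ is a reduced union of irreducible components of $W$, and that
\begin{equation}
\label{Eqn: toric}
[W]=\sum_{\gamma\text{ a ray of }P^\vee}\gamma(\rho)\,[W_\gamma].
\end{equation}
Such an identity passes to normal cones.

\begin{lemma}
\label{Lem: additivity}
Let $W$ be a scheme of finite type and $W_i\subset W$ closed subschemes, all of
the same pure dimension, with $[W]=\sum m_i[W_i]$. For every closed subscheme
$U\subset W$ there is an equality of cycles
\[
[C_{U/W}]=\sum m_i\,[C_{U\cap W_i/W_i}].
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $U$ and put $D=\Spec_W\bigoplus_{n\in\ZZ}I^nt^{-n}$,
where $I^n=\cO_W$ for $n\le0$. The same construction for $U\cap W_i\subset W_i$
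gives closed subschemes $D_i\subset D$. On $D$ and on each $D_i$, the function
$t$ is a nonzerodivisor whose zero scheme is the normal cone. Away from $t=0$
these schemes are $W\times\mathbb G_m$ and $W_i\times\mathbb G_m$, so
$[D]=\sum m_i[D_i]$. Now intersect with $t=0$. By \cite[Lem.~1.7.2]{Fu1}, the
cycle of an effective Cartier divisor on a pure-dimensional scheme is the sum of
the cycles of its restrictions to the irreducible components, weighted by their
multiplicities. This gives the formula.
\end{proof}

Now let $M\to\fB$ and $\bE$ be as at the start of \S\ref{ss:vfc}. Assume that
$\fB$ is log smooth over $b_0$ and that $M\to\fB$ is strict. Then $\fB^\ray$ has
the same pure dimension as $\fB$, by Lemma~\ref{Lem: chart} and the description
of the $W_\gamma$. So $M^\ray=M\times_\fB\fB^\ray$ has a virtual class, defined
by $\nu^*\bE$.

\begin{theorem}
\label{Thm: rays}
In this situation, $[M]^\virt=\nu_*\big(m\cdot[M^\ray]^\virt\big)$.
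\end{theorem}

\begin{proof}
Put $\fC=\fC_{M/\fB}$ and $\fC'=\fC_{M^\ray/\fB^\ray}$. We claim that the finite
morphism $\fC'\hookrightarrow\nu^*\fC\to\fC$ pushes the cycle $m\cdot[\fC']$
forward to $[\fC]$.

An equality of cycles can be checked on a smooth cover. We use the cover of
$\fC$ by the cones $C_{U/W}$ of local embeddings, with $W$ pure-dimensional and
small enough to have a chart \eqref{Eqn: Kato}. Base change to $\fB^\ray$ turns
$U\subset W$ into a local embedding for $M^\ray\to\fB^\ray$, whose relative
tangent bundle is the pull-back of $T_{W/\fB}$. By Lemma~\ref{Lem: chart}, this
local embedding is
\[
\coprod_\gamma\,(U\cap W_\gamma)\ \subset\ \coprod_\gamma W_\gamma ,
\]
with $\gamma$ running over the rays of $P^\vee$. By \eqref{Eqn: cone}, the
pull-back of $\fC'\to\fC$ to $C_{U/W}$ is therefore
$\coprod_\gamma C_{U\cap W_\gamma/W_\gamma}\to C_{U/W}$, and $m=\gamma(\rho)$ on
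the piece indexed by $\gamma$. The claim is now Lemma~\ref{Lem: additivity}
applied to \eqref{Eqn: toric}.

Pulling back along the smooth morphism $\sfC\to\fC$ gives the same identity for
the cones $\sfC\subset E_1$ and $\sfC'\subset\nu^*E_1$. Intersection with the
zero section commutes with finite push-forward, and the theorem follows.
\end{proof}

\subsection{Rays and markings by rigid types}
In this subsection $Y$ is either $X_0$ or $\cX_0$. We first note that a weight
forces a map into a closed stratum.

\begin{lemma}
\label{Lem: strata}
Let $Z\to Y$ be a morphism from a scheme, and let $w$ be a weight on $Z$ with
$w(\rho)>0$. Then the function $c\mapsto w_c\in|\Sigma|$ is locally constant on
$Z$. If its values lie in the relative interior of $\sigma$, then $Z\to Y$
factors through the closed stratum of $\sigma$.
\end{lemma}

\begin{proof}
Both statements are \'etale local on $Z$, and $X_0\to Y$ is smooth and
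surjective. So we may assume that $Z$ maps to a small neighbourhood $W$ of a
point $y\in X_0$, with a chart \eqref{Eqn: Kato}. The cones of the points of $W$
are then faces of $\sigma_y$. By Lemma~\ref{Lem: chart}, we may further assume
that $w$ is given by a single $\gamma\in P^\vee\subset\sigma_y$ and that $Z$
maps to $W_\gamma$. This proves the first statement.

Since $\gamma(\rho)>0$, the scheme $W_\gamma$ is smooth over the toric variety
$\Spec\kk[\gamma^{-1}(0)]$. Hence it is reduced, and its generic points lie over
the open torus. The cone at such a point is the smallest face containing
$\gamma$, which is $\sigma$. So $W_\gamma$ maps to the closed stratum of
$\sigma$.
\end{proof}

\begin{proposition}
\label{Prop: markings}
Let $(C/S,f)$ be a basic log map to $Y$ over $b_0$, with $S$ a scheme or an
algebraic stack. There is a decomposition $S^\ray=\coprod_\tau S^\ray_\tau$ into
open and closed substacks, indexed by the isomorphism classes of rigid types,
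such that $m=m_\tau$ on $S_\tau^\ray$. Sending a marking to the elements $r_s$
of Definition~\ref{Def: marking}(4) defines an $\Aut(\tau)$-torsor
\[
\Mark_\tau(S)\longrightarrow S^\ray_\tau .
\]
\end{proposition}

\begin{proof}
Let $T$ be an $S$-scheme, and write $(C/T,f)$ for the pulled-back map. In
Steps~I and~II we take a ray $r$ on $T$ and construct, \'etale locally on $T$, a
marking $\mu_r$ by a rigid type whose contraction at each point $t$ is
$\phi_{r_t}$.

\smallskip
\textsc{Step I. A ray splits the curve.}
Call a node \emph{long} if $r(\ell)>0$. The long nodes form an open and closed
part of the singular locus of $C/T$. At a long node $\ell$ vanishes, so the
local equation of $C$ is $\xi\zeta=0$. This part of the singular locus is
therefore finite \'etale over $T$. \'Etale locally on $T$, it is a union of
sections with ordered branches, and normalizing along them gives a disjoint
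union of families $Z_v$ of connected prestable curves. This is a datum as in
Definition~\ref{Def: marking}(1), for some genus-decorated graph $G$. At each
$t$ it contracts exactly the edges with $r_t(\ell)=0$. So it identifies $G$ with
the graph of the type $\tau_t(r_t)$, which is rigid by
Lemma~\ref{Lem: tropical}(1).

\smallskip
\textsc{Step II. The splitting is a marking.}
Let $x$ be a vertex, edge or leg of $G$, and give $Z_x$ the log structure pulled
back from $C$. For $c\in Z_x$ over $t$, imitate \eqref{Eqn: h} by setting
\[
w_c=\begin{cases}
r_t\circ\chi_\eta & \text{if $x=v$, with $\eta$ a branch of $(Z_v)_t$ at $c$,}\\
r_t\circ\chi_\eta+r_t\circ\chi_{\eta'} &
  \text{if $x=E$, with $\eta,\eta'$ the two branches at $c$,}\\
r_t\circ\chi_\eta+\pr_2 & \text{if $x=L$.}
\end{cases}
\]
On the generators listed in \S\ref{ss:maps}, where present, $w_c$ takes the
following values. At a node we name the coordinates so that $\eta$ is the branch
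$\zeta=0$.
\[
\begin{array}{c|ccc}
 & Q & a & b\\ \hline
x=v & r & 0 & r(\ell)\\
x=E & 2r & r(\ell) & r(\ell)\\
x=L & r & 1 &
\end{array}
\]
At a node of $Z_v$ we have $r(\ell)=0$, so the choice of $\eta$ does not matter.
The values on these generators stay the same when $c$ moves to a nearby point of
$Z_x$. Hence the $w_c$ form a homomorphism of sheaves $w$.

Every generator with positive value vanishes on $Z_x$. For elements of $Q$ this
holds because $r$ is a ray. For the others it holds because, at a long node,
$Z_v$ is given by $\zeta=0$ and $Z_E$ by $\xi=\zeta=0$, while $Z_L$ is given by
$\alpha(a)=0$. Thus $w$ is a weight.

Since $f^\flat$ commutes with $\alpha$, the composite $w\circ\ofb$ is a weight
for the log structure on $Z_x$ pulled back from $Y$. It is positive on $\rho$,
and by construction its value at $c$ is the point $h_{r_t}(x)\in|\Sigma|$. By
Lemma~\ref{Lem: strata} this value is locally constant on $Z_x$. As $Z_x\to T$
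is open and surjective, it is locally constant in $t$. So are the edge lengths
$e_E=r_t(\ell)$.

By \eqref{Eqn: h}, the points $h_{r_t}(x)$ and the lengths $e_E$ determine the
cones and contact orders of $\tau_t(r_t)$. After shrinking $T$, this type is
therefore independent of $t$, and condition (3) of
Definition~\ref{Def: marking} holds. Condition (2) is the second statement of
Lemma~\ref{Lem: strata}, and condition (4) is part of the definition of a ray.
We have constructed $\mu_r$.

\smallskip
\textsc{Step III. Every marking comes from a ray.}
Let $\mu$ be a marking over $T$ by a rigid type $\tau$, and let $t\in T$. By
Lemma~\ref{Lem: tropical}(2), its contraction at $t$ is $\theta\circ\phi_\gamma$
for a unique ray $\gamma$ of $\ocM_{T,t}^\vee$ and a unique isomorphism
$\theta$. Take a chart with $P=\ocM_{T,t}$. Condition (4) says that the finitely
many equations of $T_\gamma$ vanish near $t$. So by Lemma~\ref{Lem: chart},
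$\gamma$ extends uniquely to a ray $r$ near $t$. The markings $\mu$ and
$\theta\circ\mu_r$ agree at $t$, hence near $t$ by Remark~\ref{Rem: unramified}.
In particular, the elements attached to $\mu$ in
Definition~\ref{Def: marking}(4) are the stalks of a ray on $T$.

\smallskip
\textsc{Conclusion.}
Let $S^\ray_\tau$ be the locus where $\tau_t(r_t)\simeq\tau$. These loci are
open by Step~II and partition $S^\ray$. Lemma~\ref{Lem: tropical}(1) gives
$m=m_\tau$ on $S^\ray_\tau$. Step~III defines the morphism
$\Mark_\tau(S)\to S^\ray_\tau$. It also shows that the markings over a given ray
$r$ are, locally, exactly the $\theta\circ\mu_r$, each for a unique isomorphism
$\theta$ onto $\tau$. So this morphism is an $\Aut(\tau)$-torsor.
\end{proof}

\subsection{Proof of the Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
By Proposition~\ref{Prop: markings}, we have $j_\tau=\nu\circ\epsilon_\tau$,
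where $\epsilon_\tau\colon\scrM_\tau\to\scrM^\ray$ is finite \'etale of degree
$|\Aut(\tau)|$ onto $\scrM^\ray_\tau$. Since $\scrM^\ray$ is of finite type,
only finitely many $\scrM^\ray_\tau$ are nonempty. Theorem~\ref{Thm: rays} for
$\scrM\to\fM$ gives
\begin{equation}
\label{Eqn: intrinsic}
[\scrM]^\virt=\sum_\tau m_\tau\,\nu_*[\scrM^\ray_\tau]^\virt
=\sum_\tau\frac{m_\tau}{|\Aut(\tau)|}\,
{j_\tau}_*\,\epsilon_\tau^*[\scrM^\ray]^\virt .
\end{equation}

It remains to recognize $\epsilon_\tau^*[\scrM^\ray]^\virt$ as the class
$[\scrM_\tau]^\virt$ of \S\ref{ss:vfc}. Consider the commutative square
\[
\begin{CD}
\scrM_\tau @>{\epsilon_\tau}>> \scrM^\ray\\
@VVV @VVV\\
\fM(\cX_0,\tau) @>>> \fM^\ray .
\end{CD}
\]
The bottom arrow is the composite
$\fM(\cX_0,\tau)\to\fM(\cX_0)^\ray\to\fM^\ray$. The first map is \'etale by
Proposition~\ref{Prop: markings}, and the second is a base change of the \'etale
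map $\fM(\cX_0)\to\fM$. In particular, $\fM(\cX_0,\tau)$ is algebraic and
pure-dimensional. Both horizontal arrows are \'etale, so the intrinsic normal
cone of the left arrow is the pull-back of that of the right arrow. Both cones
are embedded in the pull-back of $[E_1/E_0]$ through their natural maps to
$\fC_{\scrM/\fM}$. Hence
$\epsilon_\tau^*[\scrM^\ray]^\virt=[\scrM_\tau]^\virt$. Substituting this into
\eqref{Eqn: intrinsic} and splitting $\scrM_\tau$ as in
\eqref{Eqn: curve classes} gives the theorem.
\end{proof}

\begin{remark}
The schemes $W_\gamma$ in \eqref{Eqn: toric} are normal, so $\fB^\ray$ is the
normalization of $\fB_{\mathrm{red}}$ whenever $\fB$ is log smooth over $b_0$.
Proposition~\ref{Prop: markings} thus identifies
$\coprod_\tau[\scrM_\tau/\Aut(\tau)]$ with the pull-back to $\scrM$ of the
normalization of the stack of log curves $\fM$.
\end{remark}

%=====================================================================
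\section{An example: the classical case}
\label{sec:example}

Let $X_0=Y_1\cup Y_2$ be the central fibre of a simple normal crossings
degeneration with two components meeting along a smooth connected divisor $D$.
Then $\Sigma=\RR_{\ge0}^2$, and $\rho$ is the sum of the coordinates. Take
$g=k=0$. Consider a point $s\in\scrM$ whose curve is a chain of three
components, with generic points mapping to $Y_1\smallsetminus D$, to $D$ and to
$Y_2\smallsetminus D$. The contact orders at the two nodes are $n_1(-1,1)$ and
$n_2(-1,1)$, for positive integers $n_1,n_2$.

The edge lengths $(e_1,e_2)$ identify $Q_{\tau_s}^\vee$ with $\NN^2$, and
$r(\rho)=n_1e_1+n_2e_2$. The target of the chart \eqref{Eqn: Kato} is thus the
plane curve $z_1^{n_1}z_2^{n_2}=0$. There are two points of $\scrM^\ray$ over
$s$, namely the rays $(1,0)$ and $(0,1)$. For the $i$-th ray only the $i$-th
node is long. Its rigid type has a single edge, of contact order $n_i(-1,1)$,
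and multiplicity $n_i$.

If $n_1=n_2$, the two rays have the same type $\tau$. Then $j_\tau$ has two
points over $s$, although $\Aut(\tau)$ is trivial. So the fibres of $j_\tau$
need not have $|\Aut(\tau)|$ points, and for this reason the degree computation
in \cite{ACGS} is made at generic points of an unobstructed moduli space. The
space $\scrM^\ray$ separates the two branches, and $\epsilon_\tau$ has degree
one over each.

%=====================================================================
\end{document}
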